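\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\dt}{\triangle t}
\newcommand{\Cp}{\mathbb C_+}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\js}{\langle\sigma\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title{\bf A logarithmic barrier for fully-discrete finite element approximations of null controls of the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that finite element approximations of the null control of minimal $L^2$ norm for the heat equation satisfy no algebraic error estimate on general quasi-uniform meshes. For affine elements and the implicit Euler scheme in a square, the best worst-case rate over all penalization parameters is exactly $|\log h|^{-1/2}$. One node added to a uniform mesh already forces a logarithmic error on every accurate discrete null control. The same mechanism makes the control logarithmically unstable under smooth perturbations of the potential, so the barrier applies to every deterministic method that uses point values of the potential.
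\end{abstract}

\tableofcontents

\section{Introduction}

Fix $T>0$ and $0<\ell<\pi$. In the square $\Omega=(0,\pi)^2$, with coordinates $(x,x')$, take the strip $\omega=(0,\pi-\ell)\times(0,\pi)$ as control region and consider
\begin{equation}\label{heat}
\begin{cases}
y_t-\Delta y+ay=\mathbf 1_\omega v&\text{in }(0,T)\times\Omega,\\
y=0&\text{on }(0,T)\times\partial\Omega,\\
y(0)=y_0&\text{in }\Omega.
\end{cases}
\end{equation}
The potential $a=a(x,x')$ is real and $\|a\|_\infty\le1$. The main case is $a=0$. Norms of functions without a subscript are $L^2$ norms.

\begin{defi}
A null control for $y_0\in L^2(\Omega)$ is a function $v\in L^2((0,T)\times\omega)$ for which $y(T)=0$. The null control of minimal norm is called the HUM control and is denoted by $v(a)$.
\end{defi}

Null controls exist by the results of Lebeau and Robbiano \cite{LR95} and of Fursikov and Imanuvilov \cite{FI96}. With $A=-\Delta+a$, the dual statement is the observability inequality
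\begin{equation}\label{obs}
\|e^{-\tau A}f\|\le Ce^{C/\tau}\Big(\int_0^\tau\|e^{-tA}f\|_{L^2(\omega)}^2\,dt\Big)^{1/2},\qquad\tau>0;
\end{equation}
see \cite{FCZ00} (reflections reduce the square to a torus). The HUM control is the only null control in the closure of the set of functions $\mathbf 1_\omega e^{-(T-t)A}f$.

Uniform controllability of discretized equations is studied mainly in order to compute $v(a)$. This paper asks how fast the discrete controls converge to it.

\subsection{Discrete setting}

Let $V_h\subset H^1_0(\Omega)$ be the space of continuous piecewise affine functions on a triangulation of size $h$, and let $P_h$ be the $L^2$ projection onto $V_h$. Let $A_h$ be the Galerkin approximation of $-\Delta+a_h$, where $a_h$ approximates $a$. We take $a_h=0$ when $a=0$, unless stated otherwise. For $\dt=T/M$, the scheme is
\begin{equation}\label{scheme}
\frac{y^{n+1}-y^n}{\dt}+A_hy^{n+1}=P_h(\mathbf 1_\omega v^{n+\frac12}),\quad 0\le n<M,\qquad y^0=P_hy_0.
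\end{equation}
A discrete control is identified with the function $v_h$ equal to $v^{n+\frac12}\in L^2(\omega)$ on $(n\dt,(n+1)\dt)$.

The penalized HUM control $v_{h,\varepsilon}$ minimizes $\|v_h\|^2+\varepsilon^{-1}\|y^M\|^2$. Put $R=(I+\dt A_h)^{-1}$ and $(U_hp)(t)=\mathbf 1_\omega R^{\lceil(T-t)/\dt\rceil}p$. Then $v_{h,\varepsilon}=-U_hf_h$ and $y^M=\varepsilon f_h$, where $f_h\in V_h$ solves
\begin{equation}\label{EL}
(U_hf_h,U_hp)+\varepsilon(f_h,p)=(y_0,R^Mp),\qquad p\in V_h.
\end{equation}
Earlier work on such controls falls into two groups.

\smallskip
\textbf{Uniform bounds.} Labb\'e and Tr\'elat \cite{LT06} obtained bounded controls with a polynomially small final state for general semi-discretizations. Discrete Carleman estimates give exponentially small final states for finite differences \cite{BHL10,BHL11,BLR14} and for time-discrete equations \cite{BHS20}. Gonz\'alez Casanova and Hern\'andez-Santamar\'ia \cite{GCHS} treated fully-discrete equations with potentials in one dimension. L\"u and Wang \cite{LW26} recently reached exponentially small final states for \eqref{scheme} on unstructured meshes. Bounded cost is thus available for a wide range of penalizations $\varepsilon=\phi(h)$.

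\smallskip
\textbf{Convergence of the controls.} In \cite{LW26}, weak accumulation points of the discrete controls are shown to be null controls. The estimates of \cite{BHL11} concern $\dt\to0$ for fixed $h$; see also the survey \cite{Boy13}. For waves there are algebraic rates \cite{EZ13}. For the heat equation, computations have long shown slow convergence and oscillations near $t=T$ \cite{CGL94,MZ10}, and the optimal adjoint datum is known to be very singular \cite{MZ11}. This has motivated weighted controls \cite{FCM13}. Continuity of optimal controls with respect to the coefficients is studied in \cite{Yu13,BPT26}. These works do not decide whether a well chosen, possibly exponentially small, penalization gives an algebraic rate for finite elements. We show that no choice does.

\subsubsection{The meshes}

Let $h=\pi/(N+1)$ with $N$ even, and let $x_i=ih$. The vertices of the uniform mesh $\cT_h$ lie on the lines $x=x_i$, called rows. On even rows they are the points $x'=kh$. On odd rows they are the points $x'=(k+\frac12)h$ and the two end points. Consecutive rows are joined by isosceles triangles with base and height $h$, cut in half along $x'=0$ and $x'=\pi$.

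For $1\le k\le N$, let $K_k$ be the triangle with apex $(x_N,kh)$ and base on $x=\pi$. Given $S\subset\{1,\dots,N\}$, the mesh $\cT_h^S$ is obtained by joining the barycenter of each $K_k$, $k\in S$, to its three vertices. All these meshes are conforming and quasi-uniform, with absolute constants.

\subsection{Statement of the main results}

\subsubsection{Discrete controls}

The first result applies to every accurate discrete control, however it was computed.

\begin{theo}\label{T1}
Let $a=0$. There exist $y_0\in H^2\cap H^1_0(\Omega)$ and $c,P,h_0>0$ such that the following holds for $h=\pi/(N+1)\le h_0$, $N$ even, and $\dt\le h$.
\begin{enumerate}
\item[(i)] There is a set $S_h$ such that, on $\cT_h^{S_h}$, every discrete control with $\|y^M\|\le h^P$ satisfies
\[
\|v_h-v(0)\|\ge c\,|\log h|^{-1/2}.
\]
\item[(ii)] On $\cT_h^{\{N/2\}}$, which has one node more than $\cT_h$, every such control satisfies
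\[
\|v_h-v(0)\|\ge c\,|\log h|^{-5/8}.
\]
\end{enumerate}
\end{theo}

Controls with $\|y^M\|\le h^P$ and bounded cost do exist, by part (ii) of the next theorem. That theorem identifies the optimal worst-case rate of the penalized HUM.

\begin{theo}\label{T2}
\begin{enumerate}
\item[(i)] Let $a=0$, and let $y_0,h,\dt$ be as in Theorem \ref{T1}, with $h$ small. For every $\varepsilon>0$, on at least one of the meshes $\cT_h$ and $\cT_h^{S_h}$,
\[
\|v_{h,\varepsilon}-v(0)\|\ge c\,|\log h|^{-1/2},
\]
where $c>0$ does not depend on $h,\dt,\varepsilon$.
\item[(ii)] Let $\nu>0$ and $\varepsilon=h^\nu$. Take any quasi-uniform family of meshes, $\dt\le h$, $\|a_h\|_\infty\le1$ and $\|a-a_h\|_\infty\le Ch$. For small $h$ and all $y_0\in L^2(\Omega)$,
\[
\|v_{h,\varepsilon}-v(a)\|\le C|\log h|^{-1/2}\|y_0\|,\qquad\|y^M\|\le C\sqrt\varepsilon\,\|y_0\|.
\]
\end{enumerate}
\end{theo}

The lower bounds are the main contribution. The upper bound is elementary, and is included to show that they are optimal.

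\subsubsection{Instability of the HUM control}

The obstruction is already present in the continuous problem.

\begin{theo}\label{T3}
Let $y_0$ be as in Theorem \ref{T1} and let $d\ge1$ be an integer. There is $c>0$ such that, for all large $K$ and any $K$ points of $\overline\Omega$, some $a\in C^\infty(\overline\Omega)$ vanishing near these points satisfies
\[
\|a\|_{C^d}\le1/K,\qquad\|v(a)-v(0)\|\ge c\,(\log K)^{-1/2}.
\]
\end{theo}

Conversely, $\|v(a)-v(0)\|\le C|\log\|a\|_\infty|^{-1/2}$ for small $a$. To see this, apply Theorem \ref{T2}(ii) to $a$ and to $0$, with $a_h=0$ and $h$ of order $\|a\|_\infty$. The modulus in Theorem \ref{T3} is therefore sharp. The result is analogous to Mandache's instability theorem for the Calder\'on problem \cite{Man01}, although the proof is different.

\begin{cor}\label{C1}
Every deterministic algorithm that approximates $v(a)$ from $K$ point values of $a$, chosen adaptively or not, has worst-case error at least $c(\log K)^{-1/2}$ on the unit ball of $C^d(\overline\Omega)$. The penalized HUM attains this order.
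\end{cor}

\subsection{Outline}

The mechanism is the following. The extra nodes scatter a polynomially small part of the state into a tangential mode of frequency $m\approx|\log h|$. Removing this part would cost a factor $e^{cm}$. A control of bounded cost must instead quiet the state near $x=\pi$ earlier than the HUM control does, by a time of order $1/m$. This changes the control by about $m^{-1/2}$.

We make this rigorous with Laplace transforms and complex analysis, in the tradition of Fattorini and Russell \cite{FR71}. Section \ref{S2} proves Theorem \ref{T1}, Section \ref{S3} proves Theorem \ref{T2}, and Section \ref{S4} proves Theorem \ref{T3} and Corollary \ref{C1}. Section \ref{S5} lists open questions. The appendices contain the computations on $\cT_h$ and the proofs of two auxiliary results.

\section{Lower bounds on perturbed meshes}\label{S2}

Let $\Cp=\{\re s>0\}$ and $\js=|1+i\sigma|$. Square roots are principal, the pairing $(\cdot,\cdot)$ is bilinear, and $\hat g$ is the Laplace transform of $g$ in time. We write $\mathbb H^2$ for the Hardy space of $\Cp$, with the norm of $L^2(i\mathbb R)$.

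We use two classical facts \cite{Gar07}. If a function of $\mathbb H^2$ is dominated on $i\mathbb R$ by an outer function, then it is dominated by it in $\Cp$. Powers of $s+\lambda$, $\lambda>0$, and the functions $e^{\pm\ell\sqrt s}$ are outer. The second fact is the two-constants theorem: if a bounded holomorphic function satisfies $|F|\le1$, and $|F|\le\eta$ on a part of the boundary, then $|F|\le\eta^\varpi$, where $\varpi$ is the harmonic measure of that part.

\subsection{The reference control}

Put $x_*=\pi-\ell$ and $\varphi_j(x)=\sqrt{2/\pi}\sin jx$. Let $A_1=-\partial_x^2+1$ on $(0,\pi)$ with Dirichlet conditions; its eigenvalues are $\lambda_j=j^2+1$. For $f\in L^2(0,\pi)$, let $g^f(t)=\mathbf 1_{(0,x_*)}e^{-tA_1}f$, and let $\cH$ be the closure of these functions in $L^2((0,\infty)\times(0,x_*))$.

By \eqref{obs}, elements of $\cH$ come from solutions on $t>0$ and decay exponentially. The norm of $\cH$ is equivalent to the $L^2$ norm over $0<t<T/2$. Moreover, for each $n$ there is $g_n\in\cH$ with
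\begin{equation}\label{riesz}
(g_n,g^f)=(f,\varphi_n)\qquad\text{for all }f.
\end{equation}

Set $\kappa_j=\sqrt{j^2-s}$ and
\[
S_j(s,x)=\frac{\sinh\kappa_j(\pi-x)}{\kappa_j},\qquad E_j(s)\rho=\int_0^{x_*}\rho(x)\frac{\sinh\kappa_jx}{\sinh\kappa_j\pi}\,dx.
\]
If $\rho$ is supported in $[0,x_*]$, the Dirichlet solution of $(s-j^2+\partial_x^2)z=\rho$ equals $-(E_j\rho)S_j$ on $(x_*,\pi)$. For $s=i\sigma$,
\begin{equation}\label{Ej}
|E_j\rho|\le C(\re\kappa_j)^{-1/2}e^{-\ell\re\kappa_j}\|\rho\|,\qquad\re\kappa_j\ge\max\Big(j,\sqrt{(|\sigma|+j^2)/2}\Big).
\end{equation}
So the trace at $x=\pi$ of a controlled trajectory has Laplace transform of size at most about $e^{-\ell\sqrt s}$. The next result, proved in Appendix \ref{AB}, says that one optimal trajectory attains this size.

\begin{prop}\label{sat}
There is an index $n$ with the following properties, where $g_*=g_n$, $\lambda_*=\lambda_n$ and $E(s)=E_1(s)\hat g_*(s)$.
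\begin{enumerate}
\item[(i)] The function $e(s)=\frac{s-\lambda_*}{s+\lambda_*}(1+s)^{1/4}e^{\ell\sqrt s}E(s)$ belongs to $\mathbb H^2$, and
\begin{equation}\label{two}
|e(i\sigma)|\le C\js^{-1},\qquad|e(s)|\ge c/s\quad\text{for large real }s.
\end{equation}
\item[(ii)] There is a bounded linear map $g\mapsto\tilde e[g]$ from $\cH$ to $\mathbb H^2$ such that $\tilde e[g_*]$ satisfies \eqref{two}, and $|\tilde e[g^f](s)|\le Ce^{-\ell\sqrt s}\|f\|$ for real $s\ge1$.
\item[(iii)] $\|g_*(\cdot+\tau)-g_*\|^2\le C\tau$ for $\tau>0$.
\end{enumerate}
\end{prop}

With this index $n$ we fix the initial datum
\[
y_0=\Big(e^{\lambda_*T}\varphi_n-\int_0^\infty e^{-tA_1}g_*(T+t)\,dt\Big)(x)\,\varphi_1(x').
\]
An integration by parts in $t$ shows that $y_0\in H^2\cap H^1_0(\Omega)$. By \eqref{riesz}, $\int_0^\infty e^{-tA_1}g_*\,dt=\varphi_n$. Hence $-g_*(T-t,x)\varphi_1(x')$ is a null control for $y_0$. It lies in the closure described after \eqref{obs}, so it equals $v(0)$.

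The following lemma, also proved in Appendix \ref{AB}, turns exponential smallness into a lower bound on a distance.

\begin{lem}\label{harn}
Let $0\le\theta<1/2$ and $\gamma,c_0,C_0>0$. There are $L\ge2$ and $c>0$ such that the following holds for large $m$. If $F,G\in\mathbb H^2$ satisfy
\[
|F(i\sigma)|\le C_0\js^{-1-\theta},\qquad|F(Lm)|\ge c_0(Lm)^{-1-\theta},\qquad|G|\le e^{-\gamma m}\ \text{on }[2m^2,3m^2],
\]
then $\|F-G\|_{\mathbb H^2}\ge c\,m^{-1/2-\theta}$.
\end{lem}

\subsection{The weight and the change of variable}\label{S22}

Let $m$ be the least odd integer above $K_0|\log h|$, and let $\Lambda=Lm$. The constants are fixed in the order $K_0,L,P,h_0$. In case (i) of Theorem \ref{T1} we take $\theta=0$ and $S=S_h=\{k:\sin(mkh)>0\}$. In case (ii) we take $\theta=1/8$ and $S=\{N/2\}$. The weight is
\[
w(s)=\frac{s-\lambda_*}{s+\lambda_*}\,(1+s)^{\frac14-\theta}\Big(\frac{1+s}{m+s}\Big)^2\exp\Big(\ell\big(\sqrt s-\sqrt{s+\Lambda^2}+\Lambda\big)-\frac{\sqrt s}m\Big).
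\]
For $\re s\ge0$ we have $\re\sqrt{s+\Lambda^2}\ge\max(\Lambda,\re\sqrt s)$. Therefore
\begin{equation}\label{wb}
|w(s)|\le|1+s|^{\frac14-\theta}\Big|\frac{1+s}{m+s}\Big|^2\exp\Big(\ell\min(\re\sqrt s,\Lambda)-\frac{\re\sqrt s}m\Big).
\end{equation}
The function $wE$ is the product of $(1+s)^{-\theta}e(s)$ and a factor of modulus at most $1$. At $s=\Lambda$ this factor is at least $e^{-\ell/2}/8$ for large $m$. Thus $F=-wE$ satisfies the hypotheses of Lemma \ref{harn}, with $c_0$ and $C_0$ independent of $L$.

Choose $P$ so that $h^P\le e^{-2\ell\Lambda}$. Let $v_h$ be a control on $\cT_h^S$ with $\|y^M\|\le h^P$. We may assume that $\delta:=\|v_h-v(0)\|\le1$. Put $g(t)=-v_h(T-t)$ for $t<T$ and $g(t)=g_*(t)\varphi_1(x')$ for $t>T$, and define
\[
V(s)=\int_0^\infty(1+s\dt)^{-\lceil t/\dt\rceil}g(t)\,dt,\qquad\re s\ge0.
\]
Then $\|V(s)\|\le C$. On the imaginary axis the kernel differs from $e^{-i\sigma t}$ by at most $C\dt(1+t)\js^2$. Plancherel's theorem gives
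\begin{equation}\label{dV}
\Big(\int_{|\sigma|\le m^6}\|V(i\sigma)-\hat g_*(i\sigma)\varphi_1\|^2\,d\sigma\Big)^{1/2}\le C(\delta+hm^{15}).
\end{equation}

Let $y_1=P_hy_0+\int_0^\infty R^{\lceil t/\dt\rceil}P_hg(T+t)\,dt$, so that $\|y_1\|\le C$. By \eqref{scheme}, every eigenpair $(\lambda,\psi)$ of $A_h$ satisfies
\begin{equation}\label{mom}
(V(\lambda),\psi)=(R^My_1-y^M,\psi).
\end{equation}
Let $\Theta$ be the Laplace transform of a real Gevrey function of order $3/2$, supported in $[T/4,T/2]$ and with integral $1$. Then $\Theta(0)=1$ and $|\Theta(z)|\le Ce^{-c|z|^{2/3}}\max(1,e^{-T\re z/2})$. Let $\Pi$ be the spectral projection of $A_h$ on $[0,m^2]$, and set
\[
r(s)=y^M-R^M(I-\Pi)y_1-\Theta(s-A_h)R^M\Pi y_1,\qquad Z(s)=(s-A_h)^{-1}\big(P_hV(s)+r(s)\big).
\]
By \eqref{mom}, the poles of $Z$ are removable. So $Z$ is holomorphic and bounded in $\Cp$, continuous up to $i\mathbb R$, and real for real $s$.

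We have $(1+\lambda\dt)^{-M}\le e^{-3T\lambda/4}$ for $\lambda\le m^2$. It follows that $\|r(s)\|\le C(e^{-c|s|^{2/3}}+e^{-2\ell\Lambda})$ for $\re s\ge0$. With \eqref{wb} and $L\ge2$, this yields
\begin{equation}\label{wr}
\|wr\|\le C\ \text{ in }\overline\Cp,\qquad\|wr\|\le Ce^{-\ell m}\ \text{ if }|s|\ge m^2/2,\qquad\Big(\int_{\mathbb R}\|wr(i\sigma)\|^2d\sigma\Big)^{1/2}\le\frac C{m^2}.
\end{equation}

\subsection{The effect of the additional nodes}

Let $D=D(s)$ be the vector of values of $Z$ at the points $(x_N,kh)$, $1\le k\le N$. Row vectors carry the norm $(h\sum_k|D(k)|^2)^{1/2}$. We write $D_j=h\sum_kD(k)\varphi_j(kh)$, $1\le j\le N$, for their coefficients in the orthonormal basis of sampled sines.

Write $Z=u+\sum_{k\in S}\zeta_kB_k$, where $u$ is piecewise affine on $\cT_h$ and $B_k$ is the nodal function of the barycenter of $K_k$. Since $u$ is affine on $K_k$ and vanishes on its base,
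\[
(\nabla u,\nabla B_k)=0,\qquad(u,B_k)=\frac{h^2}{18}D(k),\qquad\|B_k\|^2=\frac{h^2}{12}.
\]
Also $b_0=\|\nabla B_k\|^2$ is an absolute constant. Testing the equation for $Z$ with $B_k$ gives
\[
\zeta_k=\frac{sh^2D(k)/18-(r,B_k)}{b_0-sh^2/12}.
\]
Testing it with the nodal functions of $\cT_h$ shows that $u$ solves the equations of the uniform mesh, with the additional source $Q(k)=sh^2\zeta_k/18$, $k\in S$, on row $N$. For $|s|\le m^6$,
\begin{equation}\label{Q}
Q=\mu(s)\mathbf 1_SD+O(h^3\|r\|),\qquad\mu(s)=\frac{s^2h^4}{18^2(b_0-sh^2/12)}.
\end{equation}

For $s=i\sigma$ and $\rho\in L^2(\Omega)$, let $D^0[\rho]$ be the last row of the solution on $\cT_h$ with load $\rho$ and $Q=0$. By Lemma \ref{green}, for $|\sigma|\le m^6$,
\begin{equation}\label{DD}
D_j=D_j^0[V+r]+\Gamma_jQ_j,\qquad\Gamma_j=\frac{\sinh k_j(\pi-h)}{\beta_j\sinh k_j\pi},\qquad|\Gamma_j|\le C.
\end{equation}
Here $2\cosh(k_jh)=\alpha_j/\beta_j$, with $\alpha_j,\beta_j$ given in \eqref{ab}.

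Let $\chi_j=h\sum_{k\in S}\varphi_m(kh)\varphi_j(kh)$ and $\xi_j=\chi_j/\chi_1$. In case (i), $\chi_1\to4/\pi^2$ as $h\to0$ and $\sum_j\chi_j^2\le1$, so $\sum_j\xi_j^2\le C$. In case (ii), $|\chi_1|\ge ch$ because $m$ is odd, and $\sup_j|\xi_j|\le C$. We shall apply Lemma \ref{harn} to
\[
G(s)=\frac{w(s)\,(\mathbf 1_SD(s))_m}{h\chi_1}=\frac{w(s)}h\sum_j\xi_jD_j(s).
\]

\subsection{Estimates on the imaginary axis}

\begin{lem}\label{imag}
We have $\|wD\|\le C$ in $\Cp$, $G\in\mathbb H^2$, and $\|G+wE\|_{\mathbb H^2}\le C(\delta+m^{-3/2})$.
\end{lem}

\begin{proof}
For $|\sigma|\ge m^6$ we use only $\|D\|\le Ch^{-1/2}\|Z\|\le Ch^{-1/2}$. By \eqref{wb}, the $L^2$ and $L^\infty$ norms of $wD$ and $G$ on this range are $O(e^{-m^2/2})$. The same holds for $wE$.

Let now $|\sigma|\le m^6$. Lemma \ref{green}, \eqref{Ej}, \eqref{wb} and \eqref{wr} give $\|wD^0[V+r]\|\le Ch$. By \eqref{Q} and \eqref{DD}, we then have
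\[
\|wD\|\le Ch,\qquad\|w(D-D^0[V+r])\|\le Ch^3.
\]
The maximum principle proves the first assertion. The difference $D-D^0[V+r]$ contributes $O(h^{3/2})$ to $G$.

Write $V=\hat g_*\varphi_1+V'$. Three terms remain.
\begin{itemize}
\item By Lemma \ref{green}(c), $\hat g_*\varphi_1$ contributes $-wE+O(hm^5)$.
\item By Lemma \ref{green}(a), $r$ contributes at most $C(\sum_{j\le N}1/j)^{1/2}\|wr\|\le Cm^{1/2}\|wr\|$.
\item By Lemma \ref{green}(b), $V'$ contributes at most
\[
C\js^{-\theta}\Big(\sum_j\xi_j^2\,e^{-2\ell(\re\kappa_j-\sqrt{|\sigma|/2})}\Big)^{1/2}\|V'\|+O(h).
\]
\end{itemize}
In case (i) the last sum is bounded. In case (ii) it is $O(\js^{1/4})$, because \eqref{Ej} implies $\re\kappa_j-\sqrt{|\sigma|/2}\ge c\min(j,j^2|\sigma|^{-1/2})$. So $V'$ contributes at most $C\|V'\|+O(h)$ in both cases.

Integrating in $\sigma$ and using \eqref{dV} and \eqref{wr} gives the stated bound on $i\mathbb R$. Since $G$ is also bounded and holomorphic in $\Cp$, it belongs to $\mathbb H^2$.
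\end{proof}

\subsection{An estimate on the real axis}

This is the step where the tangential mode $m$ acts.

\begin{lem}\label{real}
There is $\gamma>0$, depending only on $\ell$, such that $|G|\le Ch^{-7}e^{-\gamma m}$ on $[2m^2,3m^2]$.
\end{lem}

\begin{proof}
Put $X=D_m$ and $Y=Q_m/\beta_m$, and consider
\[
\mathcal P=X^2-\frac{\alpha_m}{\beta_m}XY+Y^2=(X-e^{-k_mh}Y)(X-e^{k_mh}Y).
\]
The two factors have a branch point near $s=m^2$, but $\mathcal P$ is holomorphic in the half-disc $\{|s|<4m^2\}\cap\Cp$. There $wX$, $wY$ and $w^2\mathcal P$ are bounded by a constant, by Lemma \ref{imag}, \eqref{Q} and \eqref{wr}.

Let $s=i\sigma$ with $m^2/2\le|\sigma|\le m^2$. Then $\re k_m\ge m-Ch$, and \eqref{DD} gives
\[
X-e^{-k_mh}Y=D_m^0[V+r]+O(e^{-\pi m})Y.
\]
On this set $|D^0_m[V]|\le Ce^{-\ell m}$, while $|w|\le Cm^{1/2}e^{\ell m/\sqrt2}$. Together with \eqref{wr}, this shows that $|w^2\mathcal P|\le Ce^{-\ell m/4}$ there.

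By scaling, the harmonic measure of this set at points of $[2m^2,3m^2]$ is bounded below by an absolute constant. Hence $|w^2\mathcal P|\le Ce^{-2\gamma m}$ on that interval, with $0<\gamma=\gamma(\ell)\le\ell$.

On the interval, $X$ and $Y$ are real, and $2-\alpha_m/\beta_m=h^2(s-m^2)(1+o(1))$ by \eqref{ab}. The quadratic form is therefore positive definite:
\[
\mathcal P\ge\Big(1-\frac{\alpha_m^2}{4\beta_m^2}\Big)Y^2\ge ch^2Y^2.
\]
Thus $|wQ_m|\le Ch^{-1}e^{-\gamma m}$. We conclude from \eqref{Q}, \eqref{wr}, $|\mu(s)|\ge ch^4$ and $|\chi_1|\ge ch$.
\end{proof}

\subsection{Conclusion: proof of Theorem \ref{T1}}

Take $K_0=16/\gamma$. By Lemma \ref{real}, $|G|\le e^{-\gamma m/2}$ on $[2m^2,3m^2]$ for small $h$. Take $L$ from Lemma \ref{harn}, applied with $\gamma/2$ and $F=-wE$, and then fix $P$ as in Section \ref{S22}. Lemmas \ref{harn} and \ref{imag} give
\[
c\,m^{-1/2-\theta}\le C(\delta+m^{-3/2}).
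\]
Hence $\delta\ge c|\log h|^{-1/2-\theta}$ for small $h$. \qed

\section{The rate of the penalized HUM}\label{S3}

\subsection{The upper bound: proof of Theorem \ref{T2}(ii)}

We compare $v_{h,\varepsilon}$ with the HUM controls for a shorter and a longer horizon, in the manner of the hypercircle method \cite{PS47}. Let $\|y_0\|=1$ and $\tn p^2=\|U_hp\|^2+\varepsilon\|p\|^2$.

\smallskip
\textbf{Step 1. Dependence on the horizon.} Let $v_T$ be the HUM control for the horizon $T$, extended by zero, and let $J(T)=\|v_T\|^2$. The sets of null controls are nested affine spaces, so
\[
\|v_{T'}-v_T\|^2=J(T')-J(T)\qquad\text{for }T'<T.
\]
The function $J$ is locally Lipschitz; see \cite{QW18} for results of this kind. Here is a proof. Put
\[
\mathcal G_T=\int_0^Te^{-tA}\mathbf 1_\omega e^{-tA}dt,\qquad f=(\mathcal G_T+\eta)^{-1}e^{-TA}y_0,\qquad J_\eta(T)=(f,e^{-TA}y_0).
\]
Then $J_\eta\uparrow J$ as $\eta\downarrow0$, and
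\[
J_\eta'(T)=-2(y_0,Ae^{-TA}f)-\|\mathbf 1_\omega e^{-TA}f\|^2.
\]
By \eqref{obs}, $\|e^{-TA/2}f\|^2\le C(\mathcal G_Tf,f)\le CJ_\eta\le C$. So $J'_\eta$ is locally bounded, uniformly in $\eta$. Consequently $\|v_{T\pm\tau}-v_T\|\le C\sqrt\tau$ for small $\tau$.

\smallskip
\textbf{Step 2. Discrete observability in short time.} The error estimate for nonsmooth data \cite[Chapter 7]{Tho06} bounds the operator norm of $R^nP_h-e^{-n\dt(-\Delta+a_h)}$ by $C(h^2+\dt)/(n\dt)$. It follows that
\begin{equation}\label{cons}
\|R^{\lceil t/\dt\rceil}P_hp-e^{-tA}p\|\le C(h/t)^{1/4}\|p\|,\qquad0<t\le T.
\end{equation}
Choose a multiple $\tau_1$ of $\dt$, of order $1/|\log h|$, for which the constant in \eqref{obs} is at most $h^{-1/16}$. Write $q(t)=R^{\lceil t/\dt\rceil}p$. At grid times $t\le T-\tau_1$, \eqref{obs} and \eqref{cons} give
\[
\|q(t+\tau_1)\|\le h^{-1/16}\tn p+h^{1/8}\|q(t)\|.
\]
Iterating $\lceil4\nu\rceil$ times, we obtain $\|q(\tau)\|\le3h^{-1/16}\tn p$ with $\tau=\lceil4\nu\rceil\tau_1$.

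Now $v_{T-\tau}$ is a null control for the horizon $T-\tau$. Test this property with the continuous adjoint solution whose final datum is $q(\tau)$, and use \eqref{cons}. We get
\begin{equation}\label{prim}
|(y_0,R^Mp)+(v_{T-\tau},U_hp)|\le Ch^{3/16}\tn p,\qquad p\in V_h.
\end{equation}

\smallskip
\textbf{Step 3. Conclusion.} By \eqref{obs}, on $(0,T)$ we have $v_{T+\tau'}=-\mathbf 1_\omega e^{-(T-t)A}f$ for some $f$ with $\|f\|\le Ce^{C/\tau'}$. Choose $\tau'$ of order $1/|\log h|$ so that $\|f\|\le\min(h^{-1/16},\varepsilon^{-1/4})$. By \eqref{cons} and Step 1,
\[
\|U_hP_hf+v_{T-\tau}\|+\|U_hP_hf+v_T\|+\sqrt\varepsilon\,\|P_hf\|\le C|\log h|^{-1/2}.
\]
Taking $p=f_h-P_hf$ in \eqref{EL} and \eqref{prim} gives $\tn{f_h-P_hf}\le C|\log h|^{-1/2}$. Both assertions follow. \qed

\subsection{The lower bound: proof of Theorem \ref{T2}(i)}

Let $\nu=2P+2$. The norm of the final state is a nondecreasing function of $\varepsilon$. If $\varepsilon\le h^\nu$, part (ii) therefore gives $\|y^M\|\le h^P$ on $\cT_h^{S_h}$, and Theorem \ref{T1} applies.

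Suppose that $\varepsilon>h^\nu$, and use the uniform mesh $\cT_h$. By \eqref{EL}, $\|f_h\|\le Ch^{-\nu}$. We may assume that $\delta:=\|v_{h,\varepsilon}-v(0)\|\le1$. In this subsection $m=\lceil K_1|\log h|\rceil$, where $K_1=2\nu/\ell$.

The tangential modes of Appendix \ref{AA} are orthogonal in $L^2(\omega)$, and all but the first are orthogonal to $v(0)$. We may thus replace $f_h$ by its first mode $\sum_{j\le N}f_jI_h(\varphi_j(x)\varphi_1(x'))$, where $I_h$ is nodal interpolation. The functions in this sum are eigenfunctions of $A_h$. Their eigenvalues $\lambda_j^h$ solve $\alpha_1(s)=2\beta_1(s)\cos jh$. By \eqref{ab}, $\lambda_j^h\ge cj^2$, and $\lambda^h_j$ extends to an even holomorphic function of $j$ equal to $j^2+1+O(h^2(1+|j|^4))$ for $|j|\le c/h$.

Choose a multiple $\tau$ of $\dt$ in $[m^{-2},2m^{-2}]$, and set
\[
f=\sum_{j\le m^2}f_j(1+\dt\lambda_j^h)^{-\tau/\dt}\varphi_j,\qquad q(t)=e^{-tA_1}f.
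\]
For $t\ge\tau$, the frequencies $j>m^2$ contribute $O(e^{-cm^2}h^{-\nu})$ to $R^{\lceil t/\dt\rceil}f_h$. At time $\tau+t$, $t\le T$, the remaining part is $I_h\big((\Phi_tq(t))\varphi_1\big)$. Here $\Phi_t$ is a Fourier multiplier whose symbol is even, holomorphic and equal to $1+O(hm^{20})$ in the disc $|j|\le m^5$.

Videnskii's inequality \cite[Section 5.1]{BE95} states that trigonometric polynomials $u$ of degree at most $m^2$ satisfy
\[
\|u'\|_{L^\infty(0,x_*)}\le Cm^4\|u\|_{L^\infty(0,x_*)}.
\]
It implies $\|u\|_{L^\infty(0,x_*+h)}\le Cm^2\|u\|_{L^2(0,x_*)}$, by Taylor's formula. Expanding $\Phi_t$ in powers of $\partial_x$, we obtain
\[
\|I_h\big((\Phi_tq(t))\varphi_1\big)-q(t)\varphi_1\|_{L^2(\omega)}\le Chm^{22}\|g^f(t)\|.
\]
Since $\delta\le1$, this first shows that $g^f$ is bounded in $\cH$. Then Proposition \ref{sat}(iii) and the equivalence of norms on $\cH$ give $\|g^f-g_*\|\le C(\delta+m^{-1})$.

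On the other hand, $\|f\|\le Ch^{-\nu}\le Ce^{\ell m/2}$. By Proposition \ref{sat}(ii), $|\tilde e[g^f]|\le e^{-\ell m/2}$ on $[2m^2,3m^2]$. Lemma \ref{harn}, with $\theta=0$, $F=\tilde e[g_*]$ and $G=\tilde e[g^f]$, gives $\|g^f-g_*\|\ge cm^{-1/2}$. Hence $\delta\ge c|\log h|^{-1/2}$. \qed

\section{Perturbations of the potential}\label{S4}

\subsection{Proof of Theorem \ref{T3}}

\textbf{Step 1. The potential.} Let $\varrho=1/K$ and $\bar x=\pi-\varrho$. Divide $(\bar x,\pi-\varrho/2)$ into $K+1$ equal intervals. The interior of one of them contains no abscissa of the given points. Let $0\le\chi\le1$ be a fixed bump function, rescaled to have compact support in that interval. Put
\[
a=\eta\,\chi(x)\cos\big((m-1)x'\big),\qquad\eta=K^{-2d-2},\qquad m=\lceil K_0\log K\rceil.
\]
For large $K$ we have $\|a\|_{C^d}\le1/K$ and $\mu_\chi:=\int\chi(x)(\pi-x)^2dx\ge cK^{-4}$.

Assume that $\delta:=\|v(a)-v(0)\|\le1$. Define $w$ and $g$ as in Section \ref{S22}, with $\theta=0$ and with $v(a)$ in place of $v_h$. Set
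\[
V=\hat g,\qquad y_1=y_0+\int_0^\infty e^{-tA}g(T+t)\,dt,\qquad r(s)=-\Theta(s-A)e^{-TA}y_1.
\]
Then $\|r(s)\|\le Ce^{-c|s|^{2/3}}$, so \eqref{wr} holds.

The sum $V+r$ is the Laplace transform of an $L^2$ function $g_1$. Since $v(a)$ is a null control, $\int_0^\infty e^{-tA}g_1\,dt=0$. Therefore $Z=(s-A)^{-1}(V+r)$ is the transform of $-\int_t^\infty e^{-(t'-t)A}g_1(t')\,dt'$. By maximal regularity, $Z$ belongs to the Hardy space with values in $H^2(\Omega)$. Below, a subscript $j$ denotes the coefficient of $\varphi_j(x')$.

\smallskip
\textbf{Step 2. The imaginary axis.} Let $\|u\|_*=\sup_{\bar x<x<\pi}\|\partial_xu(x,\cdot)\|$, so that $\|u\|_*\le C\|u\|_{H^2(\Omega)}$. For $s=i\sigma$, write
\[
Z=Z^0+(s+\Delta)^{-1}(aZ),\qquad Z^0=(s+\Delta)^{-1}(V+r).
\]
The resolvent is uniformly bounded from $L^2(\Omega)$ to $H^2(\Omega)$, and $\|aZ\|\le\eta\|Z\|_*$. Hence $\|Z-Z^0\|_*\le C\eta\|Z^0\|_*$. On $(\bar x,\pi)$, the part of $Z^0_j$ coming from $V$ is $-(E_jV_j)S_j$. So \eqref{Ej} and \eqref{wb} give $\|wZ\|_*\le Ce^{-|\sigma|^{1/2}/(2m)}$. In particular $\|wZ\|_*\le C$ in $\Cp$.

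Since $2\cos((m-1)x')\varphi_m=\varphi_1+\varphi_{2m-1}$, we may define
\[
G=\frac{2w}{\eta\mu_\chi}\int_{\bar x}^\pi(aZ)_mS_m\,dx=\frac w{\mu_\chi}\int\chi\,(Z_1+Z_{2m-1})\,S_m\,dx.
\]
We have $|S_m|\le(\pi-x)e^{\varrho|\kappa_m|}$. Thus $G\in\mathbb H^2$, and its norm on $|\sigma|\ge m^6$ is $O(e^{-m^2/4})$.

For $|\sigma|\le m^6$, $j\le2m$ and $x>\bar x$, we have $S_j=(\pi-x)(1+O(\varrho^2m^6))$. Therefore
\[
|G+wE|\le C\big(\|V-\hat g_*\varphi_1\|+\|wr\|+K^{-1}\big).
\]
It follows that $\|G+wE\|_{\mathbb H^2}\le C(\delta+m^{-2})$.

\smallskip
\textbf{Step 3. The real axis.} Put $X=Z_m(\bar x)$, $Y=\partial_xZ_m(\bar x)$ and
\[
\mathcal P=Y^2+(s-m^2)X^2=(Y-\kappa_mX)(Y+\kappa_mX).
\]
In the half-disc of Lemma \ref{real}, $|w^2\mathcal P|\le Cm^2$.

Let $s=i\sigma$ with $m^2/2\le|\sigma|\le m^2$. The source $aZ$ lies to the right of $\bar x$, so on $(0,\bar x)$ it contributes a multiple of $\sinh\kappa_mx$ to $Z_m$. Since $(\partial_x-\kappa_m)\sinh\kappa_mx=\kappa_me^{-\kappa_mx}$, we find
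\[
|Y-\kappa_mX|\le Cm\big(e^{-\ell m}+\|r\|+e^{-\pi m}\|aZ\|\big).
\]
Thus $|w^2\mathcal P|\le Ce^{-\ell m/4}$ on this set. On $[2m^2,3m^2]$ we have $\mathcal P\ge X^2+Y^2$. The two-constants theorem gives $|wX|+|wY|\le Ce^{-\gamma m}$ there, with $0<\gamma=\gamma(\ell)\le\ell$.

Green's formula on $(\bar x,\pi)$ reads
\[
\int_{\bar x}^\pi\big((aZ)_m+r_m\big)S_m\,dx=X\,\partial_xS_m(\bar x)-Y\,S_m(\bar x).
\]
Hence $|G|\le CK^{2d+6}e^{-\gamma m}$ on $[2m^2,3m^2]$. For $K_0$ large this is at most $e^{-\gamma m/2}$. Lemma \ref{harn} and Step 2 give $\delta\ge cm^{-1/2}$. \qed

\subsection{Proof of Corollary \ref{C1}}

We use the standard adversary argument \cite{TWW88}. Run the algorithm with $a=0$, and apply Theorem \ref{T3} to the points it queries. The algorithm returns the same output for the resulting potential as for $0$. One of its two errors is therefore at least $\|v(a)-v(0)\|/2$. For the upper bound, apply Theorem \ref{T2}(ii) with $a_h$ the nodal interpolant of $a$ and $h$ of order $K^{-1/2}$. \qed

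\section{Further remarks}\label{S5}

\subsection{On the choice of the penalization}

Relaxed observability inequalities with exponentially small remainders, such as those of \cite{GCHS,LW26}, allow very small values of $\phi(h)$ at bounded cost. Theorem \ref{T2} shows that, on general meshes, this freedom improves the final state but not the worst-case accuracy of the control. Any power $\phi(h)=h^\nu$ is already optimal in that sense.

\subsection{Some perspectives}

The lower bounds are counterexamples, proved for one family of geometries and one initial datum. We do not claim them for every mesh or every control region. The missing ingredient in a general geometry is an analogue of Proposition \ref{sat}. For a single additional node, we have not determined the exact exponent, which lies between $1/2$ and $5/8$ for the controls with $\varepsilon=h^\nu$ and $\nu$ large.

The proofs use the tangential variable in an essential way. Whether time-dependent potentials produce the same barrier in one dimension, which is the setting of \cite{GCHS}, is left open. Finally, our results concern the control of minimal $L^2$ norm. They do not exclude algebraic rates for the weighted controls of \cite{FCM13}, and they give a reason to prefer such controls.

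\appendix

\section{Discrete calculus results}\label{AA}

By odd reflection in $x'$, finite element functions on $\cT_h$ become odd functions on a periodic mesh of isosceles triangles. This mesh is invariant under translation by $h$ in $x'$. The stiffness weights are $3/4$ for an edge within a row and $1/2$ for the other edges. The mass matrix has entries $h^2/2$ on the diagonal and $h^2/12$ on each edge.

The tangential mode $j$ consists of the functions whose nodal values on row $i$ are $U_i\varphi_j(x')$. By symmetry, different modes are orthogonal on each line $x=\text{const}$. On the mode $j\le N$, the form $(\nabla u,\nabla\cdot)-s(u,\cdot)$ acts as $\alpha_jU_i-\beta_j(U_{i+1}+U_{i-1})$, where $c_j=\cos(jh/2)$ and
\begin{equation}\label{ab}
\alpha_j=5-3c_j^2-sh^2\Big(\frac12+\frac{\cos jh}6\Big),\qquad\beta_j=c_j\Big(1+\frac{sh^2}6\Big).
\end{equation}
The mode $N+1$ lives on odd rows only and does not affect row $N$.

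Let $s=i\sigma$ with $|\sigma|\le m^6$, where $m$ is of order $|\log h|$. Define $k_j$ by $2\cosh k_jh=\alpha_j/\beta_j$, $\re k_j>0$ and $|\operatorname{Im}k_j|\le\pi/h$. For $j\le m^4$, Taylor expansion gives $k_j=\kappa_j+O(h)$. For $j>m^4$, the identity $5-3c_j^2-2c_j=(1-c_j)(5+3c_j)$ gives $|\alpha_j/\beta_j|\ge2+c(jh)^2$. Hence $\re k_j\ge cj$ for all $j$.

\begin{lem}\label{green}
Formula \eqref{DD} holds. Moreover, for $\rho\in L^2(\Omega)$ there are numbers $\rho_j\ge0$ with $\sum_j\rho_j^2\le C\|\rho\|^2$ such that the following is true.
\begin{enumerate}
\item[(a)] $|D_j^0[\rho]|\le Chj^{-1/2}\rho_j$.
\item[(b)] If $\rho$ is supported in $\overline\omega$, then $|D_j^0[\rho]|\le Ch(\re\kappa_j)^{-1/2}e^{-\ell\re\kappa_j}\rho_j$ for $j\le m^4$, and $|D_j^0[\rho]|\le Che^{-cj}\rho_j$ for $j>m^4$.
\item[(c)] If $\rho=g(x)\varphi_1(x')$ with $g$ supported in $[0,x_*]$, then $D_j^0[\rho]=0$ for $j\ne1$, and $|h^{-1}D_1^0[\rho]+E_1g|\le Chm^3e^{-\ell\sqrt{|\sigma|/2}}\|g\|$.
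\end{enumerate}
\end{lem}

\begin{proof}
Let $\psi_{ik}$ be the nodal functions, and let $\rho_{i,j}$ be the coefficient of mode $j$ in the row vector $(h^{-2}(\rho,\psi_{ik}))_k$. Put $\rho_j^2=h\sum_i|\rho_{i,j}|^2$; then $\sum_j\rho_j^2\le C\|\rho\|^2$. The equations of mode $j$ are
\[
\alpha_jU_i-\beta_j(U_{i+1}+U_{i-1})=-h^2\rho_{i,j}+\delta_{iN}Q_j,\qquad U_0=U_{N+1}=0.
\]
Their solution satisfies
\[
U_N=-h^2\sum_iG_i\rho_{i,j}+G_NQ_j,\qquad G_i=\frac{\sinh k_jx_i}{\beta_j\sinh k_j\pi}.
\]
Since $|\beta_je^{k_jh}|\ge|\alpha_j|/2\ge1$ and $\re k_j\ge c$, we have $|G_i|\le Ce^{-(x_N-x_i)\re k_j}$. This proves \eqref{DD}. The Cauchy--Schwarz inequality gives (a). It also gives (b), where only the rows with $x_i<x_*+h$ occur.

In case (c), the load vector has only the first mode, by symmetry, and
\[
h^{-1}D^0_1[\rho]=-\beta_1^{-1}\Big(\rho,\,I_h\Big[\frac{\sinh k_1x}{\sinh k_1\pi}\,\varphi_1(x')\Big]\Big).
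\]
The estimate follows from $k_1=\kappa_1+O(h)$, $\beta_1=1+O(h)$ and the interpolation error, since $|k_1|\le Cm^3$.
\end{proof}

\section{Some intermediate results}\label{AB}

\subsection{Proof of Proposition \ref{sat}}

Until $n$ is chosen in Step 4, all constants are independent of $n$. Put $H=2\lambda_n\|g_n\|^2$ and $b(s)=(s-\lambda_n)/(s+\lambda_n)$. Let $E=E_1\hat g_n$, and define $e$ as in the statement.

\smallskip
\textbf{Step 1. The spectrum of $g_n$.} By \eqref{riesz}, $(g_n,g(\cdot+\tau))=e^{-\lambda_n\tau}(g_n,g)$ for $g\in\cH$ and $\tau\ge0$. So the autocorrelation of $g_n$ is $\|g_n\|^2e^{-\lambda_n|\tau|}$. This proves (iii), and it shows that
\begin{equation}\label{spec}
\|\hat g_n(i\sigma)\|^2=\frac H{\lambda_n^2+\sigma^2}.
\end{equation}

\smallskip
\textbf{Step 2. The trajectory.} Let $z_0(t)=-\int_t^\infty e^{-(t'-t)A_1}g_n(t')\,dt'$. Then $z_0\in L^2(0,\infty;D(A_1))$ by maximal regularity, and $z_0(0)=-\varphi_n$. Hence
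\[
z(s):=(s-A_1)^{-1}\hat g_n(s)=\hat z_0(s)+\frac{\varphi_n}{s-\lambda_n}.
\]
Thus $bz$ belongs to the Hardy space with values in $D(A_1)$. Since $E=\partial_xz(s,\pi)$, also $bE\in\mathbb H^2$. The boundary estimates \eqref{Ej} and \eqref{spec} now extend to $\Cp$:
\begin{equation}\label{up}
\|bz(s)\|\le\frac{\sqrt H}{|s+\lambda_n||s+1|},\qquad|e(s)|\le\frac{C\sqrt H}{|s+\lambda_n|}.
\end{equation}

\smallskip
\textbf{Step 3. The map $\tilde e$.} We extend $S_1$ from $(x_*,\pi)$ by a boundary layer. Let $p=\sqrt{1+s}$ and $\xi=x_*-x$, and let $\chi_0$ be a smooth cutoff equal to $0$ near $x=0$ and to $1$ near $x_*$. Set $\tilde S=S_1$ on $(x_*,\pi)$ and
\[
\tilde S=\chi_0(x)\,e^{-p\xi}\big[(1+p\xi)S_1(s,x_*)-\xi\,\partial_xS_1(s,x_*)\big]\qquad\text{on }(0,x_*).
\]
Then $\tilde S(s)\in D(A_1)$ is holomorphic in $s$, and $(s-A_1)\tilde S$ is supported in $[0,x_*]$. For $\re s\ge0$ we have $\re p\ge|p|/\sqrt2$, so
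\begin{equation}\label{St}
\|\tilde S\|\le Ce^{\ell\re\kappa_1},\qquad\|(s-A_1)\tilde S\|\le C|1+s|^{1/4}e^{\ell\re\kappa_1}.
\end{equation}
Here $\re\kappa_1\le\re\sqrt s+1$, and $\re\kappa_1=0$ for real $s\ge1$. Define
\[
\tilde e[g^f](s)=(1+s)^{-1/4}e^{-\ell\sqrt s}\,(f,\tilde S(s)).
\]
This function is bounded in $\Cp$, and it is $O(e^{-\ell\sqrt s}\|f\|)$ for real $s\ge1$. On $i\mathbb R$ we have $(f,\tilde S)=(\widehat{g^f}(-s),(A_1-s)\tilde S)$. Hence $|\tilde e[g^f](i\sigma)|\le C\|\widehat{g^f}(-i\sigma)\|$. So $\tilde e$ extends to a bounded map from $\cH$ to $\mathbb H^2$. By \eqref{spec}, $|\tilde e[g_n](s)|\le C\sqrt H/|s+\lambda_n|$.

\smallskip
\textbf{Step 4. The initial value of $g_n$ in the control region.} Let $\mathcal K$ be the space of $\psi\in D(A_1)$ that vanish on $[x_*,\pi]$. For $g\in\cH$ and $\psi\in\mathcal K$, put $\Phi_g(\psi)=(\hat g(s),(s+A_1)\psi)$. For $g=g^f$ this equals $(f,\psi)$. By density it is independent of $s\in\Cp$ for every $g\in\cH$.

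Let $(\psi_k)\subset\mathcal K$ be an orthonormal basis of $L^2(0,x_*)$ with $(A_1\psi_k,A_1\psi)=\nu_k^2(\psi_k,\psi)$ for all $\psi\in\mathcal K$. The min-max principle gives $\nu_k\ge(k\pi/x_*)^2$. Since $x_*<\pi$ and the $\lambda_j$ are at least $3$ apart, a counting argument gives infinitely many $n$ with $|\lambda_n-\nu_k|\ge1$ for all $k$. We consider only these $n$.

The function $z_{\mathcal K}=z+E\tilde S$ takes values in $\mathcal K$, and $\hat g_n=(s-A_1)(z_{\mathcal K}-E\tilde S)$. Therefore
\[
\Phi_{g_n}(\psi_k)=(s^2-\nu_k^2)(z_{\mathcal K},\psi_k)-E(s)\big((s-A_1)\tilde S,(s+A_1)\psi_k\big).
\]
Take $s=\nu_k$, and note that $|b(\nu_k)|^{-1}\le1+2\nu_k$. By \eqref{up} and \eqref{St},
\[
|\Phi_{g_n}(\psi_k)|\le C\nu_k^2e^{-\ell\sqrt{\nu_k}}\sqrt H/\lambda_n.
\]
These numbers are square summable. Hence $|\Phi_{g_n}(\psi)|\le C\lambda_n^{-1}\sqrt H\|\psi\|$ on $\mathcal K$. We fix $n$ so large that $C\lambda_n^{-1}\le1/2$.

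\smallskip
\textbf{Step 5. The lower bounds.} For real $s>\lambda_n$, compute $(f,z(s))$ in two ways, using Steps 2 and 4. With $g=g^f$ we obtain
\[
\frac{(g_n,g)}{s-\lambda_n}-\int_0^\infty e^{-st}(g,g_n(\cdot+t))\,dt=\Phi_g(z_{\mathcal K}(s))-\frac{e(s)\,\tilde e[g](s)}{b(s)}.
\]
Both sides are continuous in $g\in\cH$, so we may take $g=g_n$. By Step 1, the left side is then $H/(s^2-\lambda_n^2)$.

By \eqref{up} and \eqref{St}, $\|z_{\mathcal K}(s)\|\le(1+o(1))\sqrt H/s^2$ as $s\to\infty$. By Step 4, the first term on the right is at most $(\frac12+o(1))H/s^2$. Hence $|e(s)\,\tilde e[g_n](s)|\ge H/(3s^2)$ for large $s$. Each factor is at most $C\sqrt H/s$, so each is at least $c/s$. \qed

\subsection{Proof of Lemma \ref{harn}}

Let $\zeta=\|F-G\|_{\mathbb H^2}$ and $s_1=Lm$. Let $W$ be the outer function with boundary modulus $1+\js^{1+\theta}|G(i\sigma)|$. Then $|W|\ge1$. The function $\Psi=(1+s)^{1+\theta}G/W$ satisfies $|\Psi|\le1$ in $\Cp$, and $|\Psi|\le e^{-\gamma m/2}$ on $[2m^2,3m^2]$ for large $m$.

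Consider the harmonic measure of this slit in $\Cp\setminus[2m^2,3m^2]$. By scaling and Hopf's lemma, its value at $s_1$ is at least $c_1s_1/m^2=c_1L/m$ for $m\ge L$, with $c_1$ absolute. Therefore $|\Psi(s_1)|\le e^{-c_1\gamma L/2}$.

Apply Jensen's inequality and the Cauchy--Schwarz inequality to the Poisson formula for $\log|W|$. Since $\theta<1/2$, this gives
\[
|W(s_1)|\le1+C_0+Cs_1^{1/2+\theta}\zeta.
\]
We also have $|F(s_1)-G(s_1)|\le Cs_1^{-1/2}\zeta$. Combining these bounds,
\[
c_0\le s_1^{1+\theta}|F(s_1)|\le(1+C_0)e^{-c_1\gamma L/2}+Cs_1^{1/2+\theta}\zeta.
\]
Choose $L\ge2$ so that the first term on the right is at most $c_0/2$. Then $\zeta\ge cm^{-1/2-\theta}$. \qed

\end{document}
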